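\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,hyperref}

\renewcommand\O{\mathcal O}
\newcommand\LL{\mathbb L}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cM{\mathcal M}
\newcommand\cF{\mathcal F}
\newcommand\fC{\mathfrak C}
\newcommand\fE{\mathfrak E}
\newcommand\ft{\mathfrak t}
\newcommand\udot{^{\bullet}}
\newcommand\To{\longrightarrow}
\newcommand\Nb{\overline N}
\newcommand\pib{\overline\pi}
\newcommand\rk{\operatorname{rank}}
\newcommand\vd{\operatorname{vd}}
\newcommand\vir{\operatorname{vir}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Ob{\operatorname{Ob}}
\newcommand\Eu{\operatorname{Eu}}
\newcommand\ind{\operatorname{ind}}
\newcommand\mC{\operatorname{mC}_y}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
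\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\medskip}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\begin{document}

\title{Virtual and motivic $\chi_y$-genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Thomas attach five signed Euler characteristics to a projective scheme $M$ with perfect obstruction theory, using its dual obstruction cone $N$. These fall into two groups, one virtual and one topological.

We refine both groups to classes in the $K$-theory of $M$ depending on a parameter $y$. We show that both are pushed down from one class, the motivic Chern class of the vanishing cycles on the projective completion of $N$. Its plain pushdown is the motivic Chern class of $M$. Its pushdown against $(1+y)/(1+y\,\O(-1))$ is the virtual $\chi_y$-class of $M$. We also identify the cosection localised virtual cycle of $N$ in the Chow group of $M$.

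The results hold for every separated Deligne-Mumford stack of finite type over $\C$ with a perfect obstruction theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $M$ be a scheme or Deligne-Mumford stack with a perfect obstruction theory $E\udot\to\LL_M$ of rank $\vd$ \cite{BF}. The obstruction sheaf $\Ob=h^1((E\udot)^\vee)$ defines a cone
$$
\pi\colon N=\Spec\Sym\udot\Ob\To M.
$$
\'Etale locally, $M$ and its obstruction theory are cut out of a smooth variety $A$ by a section $s$ of a vector bundle $E$. We call $(A,E,s)$ a \emph{chart}. In a chart, $N$ is the critical locus of the function $\widetilde s(a,e)=\langle s(a),e\rangle$ on the total space of $E^*$.

For compact $M$, Jiang and Thomas \cite{JT} compare five numbers:
\begin{enumerate}
\item the integral $\int_{[M]^{\vir}}c_{\vd}(E\udot)$ of \cite{CK,FG},
\item the $\C^*$-localisation of the virtual cycle of $N$,
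\item the Euler characteristic of $N$ weighted by its Behrend function $\chi^N$,
\item the degree of the cosection localised cycle $[N]^{\vir}_{\mathrm{loc}}$ of \cite{KL},
\item the signed topological Euler characteristic $(-1)^{\vd}e(M)$.
\end{enumerate}
They prove $(1)=(2)$ and $(3)=(4)=(5)$ when $M$ is a projective scheme underlying a quasi-smooth derived scheme. Kiem \cite[Theorem 6.4]{Ki} removed the derived hypothesis, for schemes on which $E\udot$ has a global resolution. These results leave the two groups unrelated. We find the exact relation between them, for $\chi_y$-genera as well as Euler characteristics, and for classes on $M$ as well as numbers. \medskip

Up to sign, (1) and (2) are refined by the class $\lambda_y(E\udot)\otimes\O^{\vir}_M$. Its holomorphic Euler characteristic is the virtual genus $\chi_y^{\vir}(M)$ of \cite{FG}. The number (5) is refined by the motivic Chern class $\mC(M)$ of \cite{BSY}. For a compact scheme this integrates to the genus $\chi_y(M)$ of the mixed Hodge structure on $H^*(M)$.

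To refine (3) we replace $\chi^N$ by the motivic vanishing cycle. In a chart we set
\begin{equation}\label{phi}
\phi_N\ =\ q^{-\rk E}\big([\,\widetilde s^{\,-1}(0)]-\psi_{\widetilde s}\big).
\end{equation}
Here $q$ is the class of the affine line and $\psi$ is the motivic nearby cycle \cite{DL}, with its monodromy forgotten. The pointwise Euler characteristic of \eqref{phi} is $(-1)^{\vd}\chi^N$, by the Milnor fibre formula of \cite[Section 1.2]{Be}. We extend $\phi_N$ by zero to the projective completion
$$
\pib\colon\Nb=\Proj\Sym\udot(\Ob\oplus\,\O_M)\To M,\qquad L:=\O_{\Nb}(1).
$$

\begin{thm}\label{main}
Let $M$ be a separated Deligne-Mumford stack of finite type over $\C$ with a perfect obstruction theory $E\udot$. There is a canonical motive $\phi_N$ over $N$ which is given by \eqref{phi} in every chart. In $K_0(M)(\!(y)\!)$ it satisfies
\begin{align}
\lambda_y(E\udot)\otimes\O^{\vir}_M\ &=\ \pib_*\left(\frac{1+y}{1+yL^{-1}}\,\mC(\phi_N)\right),\tag{a}\\
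\mC(M)\ &=\ \pib_*\big(\mC(\phi_N)\big).\tag{b}
\end{align}
The cosection localised cycle is a Chern-Schwartz-MacPherson class:
\begin{equation}
[N]^{\vir}_{\mathrm{loc}}\ =\ (-1)^{\vd}c_0^{\mathrm{SM}}(M)\ \in\ A_0(M).\tag{c}
\end{equation}
\end{thm}

We assume no projectivity, compactness, derived structure, global resolution or embedding in a smooth space. For proper $M$ we obtain $(3)=(4)=(5)$ in the same generality, with orbifold Euler characteristics if $M$ is a stack. We do not propose a version of (4) involving $y$.

Subtracting (b) from (a) puts the whole discrepancy between the two groups on the divisor at infinity $i\colon\PP(N)=\Nb\setminus N\hookrightarrow\Nb$:
\begin{equation}\label{diff}
\lambda_y(E\udot)\otimes\O^{\vir}_M-\mC(M)\ =\ y\,(\pib\circ i)_*\left(\frac{i^!\mC(\phi_N)}{1+yL^{-1}}\right).
\end{equation}
For instance, if $M$ is a proper scheme and $\Ob$ is globally generated, then a general section $\ell$ of $\Ob$ is a linear function on $N$, and
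$$
\chi_y^{\vir}(M)\ =\ \chi_y(M)+y\,\chi_y\big(\phi_N|_{\{\ell=1\}}\big).
$$
We will also see that the weight in (a) is the only function of $L$, up to scale, which corrects (b) to a deformation invariant. \medskip

The principal result is (a). Part (b) is a form of dimensional reduction; see \cite{BBS} for motives and \cite{Da,Kj1} for sheaves. When $M$ has a single global chart, the limits of (a) and (b) at $y=-1$ are due to Aluffi \cite{Al1}, \cite[Theorems 1.2, 5.1 and Proposition 5.2]{Al2}. The second of these papers also extends the vanishing cycles by zero to the projective completion.

For local complete intersections and general $y$, the left hand side of \eqref{diff} gives the Hirzebruch-Milnor class in rational homology. It is computed for global hypersurfaces and complete intersections in \cite{CMSS,MSS}, and for regular sections of vector bundles in \cite{CCMS}. The vanishing cycle formulae of \cite{MSS,CCMS} require auxiliary general sections. Dirks, Maxim and Olano \cite{DMO} define classes for any embedded local complete intersection using its normal cone, and remark that a Fourier transform obstructs their comparison with the vanishing cycles of $\widetilde s$. Proposition \ref{fourier} computes the effect of this transform on motivic Chern classes, without the monodromy.

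Our proof applies the specialisation method of Verdier and Sch\"urmann \cite{Sc} to the intrinsic normal cone. The idea of passing between virtual classes and vanishing cycles by a Fourier transform is Kinjo's \cite{Kj2}. \medskip

\noindent\textbf{Plan.} Section \ref{constr} constructs $\phi_N$ and computes its pushdown to $M$. Section \ref{classes} defines the classes of Theorem \ref{main} in the generality we need, and deduces (b). We prove (a) and its consequences in Section \ref{compare}, and (c) in Section \ref{cosec}. \medskip

\noindent\textbf{Notation.} All stacks are algebraic, quasi-separated and of finite type over $\C$. We write $K_0$ for the Grothendieck group of coherent sheaves. For a perfect complex $F$ we set $\lambda_y(F)=\sum_py^p[\Lambda^pF]$, using derived exterior powers; this is multiplicative in exact triangles. Chow groups have integer coefficients for schemes and rational coefficients for stacks.

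An \emph{snc divisor} is a normal crossings union of smooth divisors $D_i$. We put $D_I=\bigcap_{i\in I}D_i$ and $D_I^\circ=D_I\setminus\bigcup_{j\notin I}D_j$. Resolution, embedded resolution and principalisation can be made to commute with smooth morphisms \cite{Wl}. So they apply to stacks and respect group actions, and we use them freely.

\section{The construction of $\phi_N$}\label{constr}

\subsection*{Motives over stacks}
Call $X\to S$ \emph{(quasi-)projective} if $X$ is a (locally) closed substack of $\Proj\Sym\udot F$ for a coherent sheaf $F$ on $S$. Take the abelian group generated by the quasi-projective $X\to S$, with relations
$$
[X]=[Z]+[X\setminus Z],\qquad[\PP(V)]=[\PP^{k-1}\times X],
$$
for $Z\subset X$ closed and $V$ a vector bundle of rank $k$ on $X$. Inverting the operator $q[X]=[\C\times X]$ gives the group $\cM(S)$ of \emph{motives over} $S$. For a scheme $S$ this is the usual $K_0(\mathrm{Var}/S)[q^{-1}]$.

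By an affine bundle we mean a torsor under a vector bundle. It is a difference of two projective bundles, so has class $q^k[X]$ if its rank is $k$. Hence a $(\C^*)^k$-torsor has class $(q-1)^k[X]$. There are pullbacks $f^*$ along all morphisms and pushforwards $f_!$ along quasi-projective ones. A stratification of $S$ splits $\cM(S)$ as a direct sum, so motives can be defined and compared stratum by stratum.

We can stratify $M$ so that each stratum lifts to an \'etale neighbourhood
\begin{equation}\label{UG}
[U/G]\To M,\qquad U\text{ affine},\ \ G\text{ finite}.
\end{equation}
Indeed, take an affine \'etale cover of $M$ and stratify so that it is finite over each stratum. Where it has degree $d$, let $U$ be the space of $d$-tuples of distinct points in its fibres, and let $G=S_d$. Thus two motives over $M$ or $N$ are equal if they agree over every neighbourhood \eqref{UG}.

\subsection*{Nearby cycles}
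Let $t$ be a function on a smooth stack $Y$ whose divisor $\sum_{i=1}^nm_iD_i$ has snc support. Let $z_i$ be the canonical section of $\O(D_i)$, and trivialise $\O(\sum m_iD_i)$ so that $z^m:=\prod z_i^{m_i}$ becomes $t$. For $I\subset\{1,\dots,n\}$ define
\begin{align*}
U_I&=\big\{(x,\nu)\colon x\in D_I^\circ,\ \ 0\ne\nu_i\in\O(D_i)|_x\text{ for all }i,\ \ \nu_i=z_i(x)\text{ for }i\notin I\big\},\\
T_I&=\big\{(x,\nu)\in U_I\colon\nu^m=1\big\}.
\end{align*}
In particular $T_\emptyset=\{t=1\}$.

Now let $X$ be a reduced stack with a function $t$ such that $\{t\ne0\}$ is smooth and dense. A \emph{resolution} of $(X,t)$ is a projective morphism $Y\to X$, an isomorphism over $\{t\ne0\}$, with $(Y,t)$ as above. Given one, we set
\begin{equation}\label{psi}
\psi_t\ =\ \sum_{I\ne\emptyset}(-1)^{|I|-1}[T_I]\ \in\ \cM\big(t^{-1}(0)\big).
\end{equation}
For varieties, $T_I$ is a $(\C^*)^{|I|-1}$-torsor over the usual \'etale cover of $D_I^\circ$, so this is the nearby cycle of \cite{DL}. As usual the zero function has $\psi=0$. The next argument follows Bittner \cite{Bi}.

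\begin{lem}\label{indep}
If $X$ is the quotient stack of a variety by a finite group, then $\psi_t$ is independent of the resolution.
\end{lem}

\begin{proof}
By equivariant weak factorisation \cite{AKMW}, \cite[Theorem 3.4]{Bg}, two resolutions are joined over $X$ by blow ups and blow downs in smooth centres $Z\subset\bigcup D_i$ having normal crossings with the $D_i$. Take $Z$ connected and let $J=\{j\colon Z\subset D_j\}\ne\emptyset$.

We work over $Z\cap D_I^\circ$, where $I\supset J$. The strata of the blow up are indexed by subsets $K\subset J$. They lie on the exceptional divisor and on the proper transforms of the $D_i$ with $i\in(I\setminus J)\cup K$. The corresponding term of \eqref{psi} has sign $(-1)^{|I\setminus J|+|K|}$. It is the space of points $(x,\nu)\in T_I$ together with a vector $0\ne w\in N_{Z/Y}|_x$ such that
$$
dz_j(w)=0\ \text{ for }j\in K,\qquad dz_j(w)=\nu_j\ \text{ for }j\in J\setminus K.
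$$
If we allowed $w=0$, these would be affine bundles of equal rank over $T_I$ and their signed sum would vanish. But $w=0$ occurs only for $K=J$. Removing it leaves $(-1)^{|I|-1}[T_I]$, as required.
\end{proof}

\subsection*{The intrinsic normal cone}
The obstruction theory embeds the intrinsic normal cone $\fC$ of $M$ in the vector bundle stack $\fE=h^1/h^0((E\udot)^\vee)$. We write $0\colon M\to\fE$ for the zero section. Let
$$
t\colon M^\circ\To\C
$$
be the deformation to $\fC$ \cite[Section 5.1]{Kr1}, \cite[Section 2]{Mn}. It is a flat family of stacks with central fibre $\fC$, and $t$ is an isomorphism over $\C^*$. Given \eqref{UG}, embed $U$ equivariantly in a smooth affine variety $A$, with ideal $\mathcal I$. Then the usual deformation to the normal cone $C_{U/A}$,
\begin{equation}\label{X}
X=\Spec\O_A[t,t^{-1}\mathcal I],
\end{equation}
has a smooth map $[X/G]\to M^\circ$ over $\C$ which extends $[C_{U/A}/G]\to\fC$.

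Choose a resolution of $(M^\circ,t)$ and let
$$
\Psi:=\psi_t\ \in\ \cM(\fC)\subset\cM(\fE).
$$
Resolutions pull back under smooth maps. So $\Psi$ pulls back to the nearby cycle of $[X/G]$, which by Lemma \ref{indep} we may compute on any resolution.

\begin{prop}\label{vertex}
$0^*\Psi=[M]$ in $\cM(M)$.
\end{prop}

\begin{proof}
We use the kind of cancellation that proves the motivic integral identity; compare \cite{Bu}. It is enough to work $G$-equivariantly on \eqref{X}.

Let $\lambda\in\C^*$ act on $X$ by scaling $t$. The points with a limit as $\lambda\to0$ are the zeros of $t^{-1}\mathcal I$. They form $X^+=U\times\C$, which meets $\{t=0\}$ in the vertex of $C_{U/A}$. Choose a $G\times\C^*$-equivariant resolution $Y\to X$ and let $Y^+$ be the preimage of $X^+$. Since $T_\emptyset|_{Y^+}=U$, we must prove that
\begin{equation}\label{cancel}
\sum_{J\subset\{1,\dots,n\}}(-1)^{|J|}\big[T_J|_{Y^+}\big]=0\quad\text{in }\cM([U/G]).
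\end{equation}

By properness, $Y^+$ is the set of points of $Y$ with a limit. By \cite{BB} it is a disjoint union of affine space fibrations over the fixed locus, and the limit maps commute with the projection to $U$. Cut the fixed locus into $G$-invariant affine pieces $F$, each lying in a single $D_I^\circ$, on which the weights $w_i$ of the lines $\O(D_i)|_F$ are constant. Let $W\to F$ be the attracting set of $F$. Since $\sum m_iw_i=1$, the set $I_+=\{i\colon w_i>0\}\subset I$ is nonempty.

An equivariant line bundle on $W$ is canonically pulled back from $F$, so each $z_i$ gives an equivariant map $W\to\O(D_i)|_F$. If $i\notin I_+$ this is constant on the fibres of $W$. The $z_i$ with $i\in I_+$ are homogeneous, and have independent differentials along $F$. As $F$ is affine and $G\times\C^*$ is reductive, we can complete them equivariantly to homogeneous fibre coordinates:
$$
W\ \cong\ W'\times_F\bigoplus_{i\in I_+}\O(D_i)|_F.
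$$
Therefore $T_J|_W$ is empty unless $I\setminus I_+\subset J\subset I$. For such $J$, each coordinate $z_i$ with $i\in I_+$ is determined on $T_J$: it is $0$ if $i\in J$, and $\nu_i$ otherwise. Hence $T_J|_W\cong W'\times_FT_I|_F$ is independent of $J$. The signs in \eqref{cancel} sum to zero because $I_+\ne\emptyset$.
\end{proof}

\subsection*{Global model}
We move $\Psi$ to $N$ by a Fourier transform
$$
\cF\colon\cM(\fE)\To\cM(N).
$$
Suppose first that $(E\udot)^\vee=\{E_0\stackrel d\to E_1\}$ is a complex of vector bundles, with $r=\rk E_1$. Then $\fE=[E_1/E_0]$ and $N=\{d^*e=0\}\subset E_1^*$. Given $Z\to\fE$, let $v\colon Z'\to E_1$ be its pullback to $E_1$. Put
\begin{equation}\label{F}
Z'_c=\big\{(x,e)\in Z'\times_ME_1^*\colon\langle v(x),e\rangle=c\big\},\qquad
\cF[Z]=q^{-r}\big([Z'_0]-[Z'_1]\big).
\end{equation}

This motive over $E_1^*$ vanishes away from $N$. Indeed, there the vectors $w\in E_0$ with $\langle dw,e\rangle=1$ form an affine bundle, over which translation by $w$ identifies $Z'_0$ with $Z'_1$.

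Over $N$ the pairing descends to $\fE\times_MN$. If $E_0'\to E_1'$ is a second resolution, then $E_1\times_\fE E_1'$ is an $E_0'$-torsor over $E_1$ and an $E_0$-torsor over $E_1'$. So $q^{-\rk E_0}[Z'_c]\big|_N$ is independent of the resolution. Since $\rk E_0=r+\vd$, so is $\cF[Z]$. Resolutions exist over the neighbourhoods \eqref{UG}, so we can define $\cF$ for any $M$, stratum by stratum. We set
$$
\phi_N:=\cF\Psi\ \in\ \cM(N).
$$
Over $[U/G]$ we may take $E_0=T_A|_U$, and then $\fC$ pulls back to $C_{U/A}\subset E_1$. Thus $\phi_N$ is independent of the resolution of $M^\circ$, by Lemma \ref{indep}.

Where $v\ne0$, both $Z'_0$ and $Z'_1$ are affine bundles of rank $r-1$ over $Z'$. Where $v=0$, the first is a vector bundle of rank $r$ and the second is empty. Hence $\pi_!\cF=0^*$, and Proposition \ref{vertex} gives
\begin{equation}\label{dimred}
\pi_!\,\phi_N=[M].
\end{equation}

\subsection*{Local model}

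\begin{prop}\label{local}
In any chart $(A,E,s)$, the motive $\phi_N$ is given by \eqref{phi}.
\end{prop}

\begin{proof}
Let $U=s^{-1}(0)$ and $r=\rk E$, and take $A$ connected. If $s\equiv0$ then both motives are $q^{-r}[E^*]$. Otherwise choose a principalisation $h\colon B\to A$ of the ideal of $U$. Then $h^*s=u(z^m)$, where $z^m$ cuts out a divisor $D=\sum m_iD_i$ with snc support and $u\colon\O(D)\to h^*E$ is a subbundle. Form the spaces $U_I$ for $(B,D)$ and map them to $E$ by $\nu\mapsto u(\nu^m)$.

The space $X$ of \eqref{X} is the closure of $\{(s(a)/t,t)\}$ in $E\times\C$. Away from the zero section of $E$ it has the resolution
$$
\O(D)\setminus0\To X,\qquad\xi\longmapsto\big(u(\xi),\,z^m/\xi\big),
$$
for which $T_I=\{\nu^m=\xi\}\cong U_I$. On the zero section we use Proposition \ref{vertex}. So $\Psi$ pulls back to the motive $[U]+\sum_{I\ne\emptyset}(-1)^{|I|-1}[U_I]$ over $E|_U$. In the notation of \eqref{F},
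\begin{equation}\label{explicit}
q^r\phi_N\ =\ \big[E^*|_U\big]+\sum_{I\ne\emptyset}(-1)^{|I|-1}\big([(U_I)_0]-[(U_I)_1]\big).
\end{equation}

On the other hand $h^*E^*\to E^*$ is a resolution of $\widetilde s=z^m\langle u,e\rangle$. Its divisor consists of the pullbacks of the $D_i$, together with $H=\{\langle u,e\rangle=0\}$ with multiplicity 1. For $I\ne\emptyset$ we find $T_I=(U_I)_1$. We also find $T_{I\cup\{H\}}=(U_I)_0$, since the extra coordinate $\nu_H$ must equal $\nu^{-m}$. Finally $T_{\{H\}}=\widetilde s^{\,-1}(0)\setminus E^*|_U$. By \eqref{psi}, $[\,\widetilde s^{\,-1}(0)]-\psi_{\widetilde s}$ is therefore \eqref{explicit}.
\end{proof}

A scheme $M$ is covered by Zariski charts, so in that case \eqref{phi} determines $\phi_N$.

\section{The refined Euler characteristics}\label{classes}

\subsection{The virtual $\chi_y$-class}
The zero section of $\fE$ has finite Tor dimension, so derived pullback defines $0^!\colon K_0(\fE)\to K_0(M)$. The virtual structure sheaf \cite{BF,Le} is
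$$
\O^{\vir}_M=0^![\O_\fC].
$$
For projective $M$, the series $\chi_y^{\vir}(M)=\chi\big(\lambda_y(E\udot)\otimes\O^{\vir}_M\big)$ is a deformation invariant polynomial \cite{FG}. Its value at $y=-1$ is $(-1)^{\vd}$ times (1).

\subsection{Torus localisation}
Let $\ft$ be the standard character of $\C^*$. Along $M$, the virtual normal bundle of $M\subset N$ is $E\udot\otimes\ft[-1]$, and the virtual canonical bundle of $N$ has the square root $\det E\udot\otimes\ft^{\vd/2}$. So $K$-theoretic localisation, expanded about $\ft=0$, gives
$$
\O^{\vir}_M\otimes\det E\udot\otimes\ft^{\vd/2}\,\lambda_{-1/\ft}\big((E\udot)^\vee\big)\ =\ (-1)^{\vd}\ft^{-\vd/2}\,\lambda_{-\ft}(E\udot)\otimes\O^{\vir}_M.
$$
Thus (1) and (2) have the same refinement for formal reasons, as observed in \cite{Th}.

\subsection{Motivic Chern classes}
We need the transformation of \cite{BSY} over stacks. For an snc divisor $D$ in a smooth stack $Y$, let $\LL_Y(\log D)$ be the cotangent complex of the map $Y\to[\C/\C^*]^n$ defined by the $D_i$.

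\begin{lem}\label{mC}
For every stack $S$ there is a unique homomorphism $\mC\colon\cM(S)\to K_0(S)(\!(y)\!)$ such that $\mC(qa)=-y\mC(a)$ and
\begin{equation}\label{log}
\mC[Y\setminus D]\ =\ f_*\big(\lambda_y(\LL_Y(\log D))\otimes\O(-D)\big)
\end{equation}
whenever $f\colon Y\to S$ is projective, $Y$ is smooth and $D$ is snc. It commutes with projective pushforward. For a smooth representable map $g$,
\begin{equation}\label{VRR}
\mC(g^*a)=\lambda_y(\Omega_g)\otimes g^*\mC(a).
\end{equation}
\end{lem}

\begin{proof}
We use two facts about smooth varieties, both instances of descent for the Du Bois complex \cite[Section 7.3]{PS}.
\begin{enumerate}
\item[(i)] Let $h\colon Y'\to Y$ be projective and an isomorphism over $Y\setminus D$, with $D$ and $D'=h^{-1}(D)_{\mathrm{red}}$ snc. Then $\Omega^p_Y(\log D)(-D)\to Rh_*\big(\Omega^p_{Y'}(\log D')(-D')\big)$ is a quasi-isomorphism.
\item[(ii)] Let $h\colon Y'\to Y$ be the blow up of a smooth centre $Z$, with exceptional divisor $Z'$. Then the square formed by $\Omega^p_Y$, $\Omega^p_Z$, $Rh_*\Omega^p_{Y'}$, $Rh_*\Omega^p_{Z'}$ is homotopy cartesian.
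\end{enumerate}
Both hold for smooth stacks projective over $S$, with $\Lambda^p\LL$ in place of $\Omega^p$. The maps exist by functoriality of the cotangent complex, so we may check this over a smooth atlas $S'\to S$. There $\Lambda^p\LL_Y(\log D)$ becomes a complex with terms $\Omega^{p-j}_{Y\times_SS'}(\log D)\otimes\Sym^j\Omega_{S'/S}$. Now apply (i) or (ii) term by term, with the projection formula.

Any smooth $X$ which is quasi-projective over $S$ can be written as $Y\setminus D$, and any two such compactifications are dominated by a third. So by (i), the right hand side of \eqref{log} depends only on $X$. Call it $m(X)$.

By generic smoothness, the scissor relations follow once we know that $m(X)=m(Z)+m(X\setminus Z)$ for smooth closed $Z\subset X$. Choose $Y$ so that the closure $\overline Z$ is smooth and transverse to the strata of $D$. Writing $x_i=[\O(-D_i)]$, the residue sequence gives
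\begin{equation}\label{res}
\lambda_y(\LL_Y(\log D))\otimes\O(-D)\ =\ \lambda_y(\LL_Y)\prod_i\frac{(1+y)x_i}{1+yx_i}\,.
\end{equation}
If $\overline Z$ is a divisor with ideal sheaf $x$, then the required relation is the identity
$$
1=\frac{1-x}{1+yx}+\frac{(1+y)x}{1+yx}\,.
$$
By (ii), \eqref{res} and the projection formula, blowing up $\overline Z$ does not change $m(X)-m(Z)$. This reduces the general case to that of a divisor.

A vector bundle on $X$ extends to a suitable compactification $Y$. Its projectivisation $p$ satisfies $Rp_*\Omega^j_p=\O[-j]$, which gives the projective bundle relation and $m(\C\times X)=-y\,m(X)$. So $\mC$ is well defined. It commutes with pushforward by \eqref{log}. Pulling back $(Y,D)$ along $g$ and using flat base change gives \eqref{VRR}.
\end{proof}

Applying $\mC$ to \eqref{dimred} proves Theorem \ref{main}(b).

\subsection{Cosection localisation}\label{KLdef}
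Let $v\colon\Omega_N\to\O_N$ be the Euler vector field of $N$. It vanishes precisely on $M$. A $\C^*$-invariant integral closed substack $Z\subset N$ has a Nash blow up $\rho\colon\widetilde Z\to Z$ with Nash tangent bundle $\widetilde T_Z$. Since $v$ is tangent to $Z$, it lifts to a section $\widetilde v$ of $\widetilde T_Z$, which vanishes only over $M$.

The local Euler obstructions $\Eu_Z$ form a basis of the invariant constructible functions on $N$. So we can define a homomorphism from these functions to $A_0(M)$ by localised Euler classes:
$$
\ind(\Eu_Z):=\rho_*\big(e(\widetilde T_Z,\widetilde v)\cap[\widetilde Z]\big).
$$
If $Z\subset M$ then $\widetilde v=0$, and this is the zero dimensional Chern-Mather class of $Z$. Therefore, by MacPherson's definition \cite{Mac}, \cite[Section 1]{Be},
\begin{equation}\label{csm}
\ind(\alpha)=c_0^{\mathrm{SM}}(\alpha)\quad\text{for }\alpha\text{ supported on }M.
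\end{equation}

Write $\chi^N=\sum n_Z\Eu_Z$. In each chart the obstruction cone of $N$ is the sum of the conormal varieties of the $Z$ with multiplicities $(-1)^{\dim Z}n_Z$ \cite[Corollary 4.15]{Be}. The localised Gysin map of \cite{KL,Ki} can be evaluated on each of these after a modification of $Z$ on which $\Omega_N$ is a quotient of a vector bundle $F$. If the modification dominates $\widetilde Z$, the conormal variety becomes the subbundle $\ker(F\to\widetilde T_Z^*)$, and the cosection factors through $\widetilde v\colon\widetilde T^*_Z\to\O$. The result is then $(-1)^{\dim Z}e(\widetilde T_Z,\widetilde v)$. So in the settings of \cite{JT} and \cite{Ki},
\begin{equation}\label{KL}
[N]^{\vir}_{\mathrm{loc}}=\ind\big(\chi^N\big).
\end{equation}
The right hand side makes sense for all $M$, and we take it as the definition in general.

\section{Comparison of the virtual and motivic classes}\label{compare}

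\subsection*{Specialisation}
The following is a version for $M^\circ$ of Sch\"urmann's theorem \cite{Sc}. We prove it by semistable reduction, to avoid Hodge modules on stacks.

\begin{prop}\label{special}
$\mC(\Psi)=[\O_\fC]$ in $K_0(\fC)(\!(y)\!)$.
\end{prop}

\begin{proof}
Let $Y\to M^\circ$ be our resolution and let $\Gamma=\{\lambda\in(\C^*)^n\colon\lambda^m=1\}$. The sections $z_i$ and the equation $z^m=t$ define a map $Y\to[\C^n/\Gamma]$. It is smooth, because the $D_i$ have normal crossings and $t$ is an isomorphism away from them. Its fibre over the point $x_I\in\C^n$ is $T_I$, where $x_I$ has coordinates 0 for $i\in I$ and 1 otherwise.

By \cite[Chapter III]{KKMS}, some multiple of any lattice polytope has a regular unimodular triangulation. So there is a common multiple $k$ of the $m_i$ for which the simplex $\{a\in\R^n_{\ge0}\colon\sum m_ia_i=k\}$ has one. The cone over it is a fan for the identity component $\mathbb T^0$ of the group
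$$
\mathbb T=\big\{(\lambda,\tau)\in(\C^*)^{n+1}\colon\lambda^m=\tau^k\big\}.
$$
The toric variety $Z^0$ of this fan is smooth, and $\tau$ vanishes to order 1 on each of its boundary divisors. The space $Z=\mathbb T\times^{\mathbb T^0}Z^0$ is projective over $\{z^m=\tau^k\}\subset\C^{n+1}$, and isomorphic to it where $\tau\ne0$. It is acted on by $\Gamma=\{\tau=1\}\subset\mathbb T$. Set
$$
Y'=Y\times_{[\C^n/\Gamma]}[Z/\Gamma].
$$
This is smooth, and $D'=\{\tau=0\}$ is a \emph{reduced} snc divisor in it. The strata $D_\sigma'^\circ$ of $D'$ are indexed by the nonzero cones $\sigma$ of the fan, which we identify with their sets of rays.

Let $x_\sigma\in Z^0$ be the limit of the one parameter subgroups in the interior of $\sigma$. Its stabiliser in $\mathbb T$ is a torus $(\C^*)^{|\sigma|}$, on which $\tau$ is the product of the coordinates. So $\Gamma$ acts transitively on $\mathbb T x_\sigma$, with stabiliser $(\C^*)^{|\sigma|-1}$. Moreover $x_\sigma$ maps to $x_I$, where $\R^I_{>0}$ is the open face containing the interior of $\sigma$. It follows that $T_I$ is a $(\C^*)^{|\sigma|-1}$-torsor over $D_\sigma'^\circ$. The sum of $(-1)^{|\sigma|}$ over the open cones in $\R^I_{>0}$ is $(-1)^{|I|}$, so
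$$
\Psi=\sum_{\sigma\ne0}(1-q)^{|\sigma|-1}\big[D_\sigma'^\circ\big].
$$

Put $\Lambda=\lambda_y(\LL_{Y'}(\log D'))$. On $D'_\sigma$ the complex $\LL_{Y'}(\log D')$ is an extension of $\O^{\oplus|\sigma|}$ by the logarithmic cotangent complex of $D'_\sigma$. So by \eqref{log}, $(1+y)\mC(\Psi)$ is the pushforward to $\fC$ of
$$
\Lambda\otimes\sum_{\sigma\ne0}\Big[\O_{D'_\sigma}\Big(-\sum_{j\notin\sigma}D'_j\Big)\Big]\ =\ \Lambda\otimes[\O_{D'}].
$$
The equality follows by induction on the number of rays: the terms with $1\in\sigma$ sum to $\O_{D_1'}$, and the others to $\O_{D'-D_1'}(-D_1')$.

Let $M_k^\circ$ be the base change of $M^\circ$ by $t=\tau^k$. Its central fibre is still $\iota\colon\fC\hookrightarrow M^\circ_k$. The map $h\colon Y'\to M^\circ_k$ is projective and both spaces are flat over the $\tau$-line, so
$$
(1+y)\mC(\Psi)=\iota^!h_*\Lambda.
$$
Since $\fC$ is a principal divisor, $\iota^!\iota_*=0$. By the localisation sequence, $\iota^!$ therefore factors through restriction to $M_k^\circ\setminus\fC=\C^*$. There $h_*\Lambda=\lambda_y(\Omega_{\C^*})=(1+y)[\O]$. Hence $\iota^!h_*\Lambda=(1+y)[\O_\fC]$, and we may divide by $1+y$.
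\end{proof}

\subsection*{Fourier transform}
On any $\Proj\Sym\udot$ we write $L=\O(1)$ and
$$
\kappa=\frac{1+y}{1+yL^{-1}}\,.
$$

\begin{lem}\label{proj}
Let $Q$ be a vector bundle of rank $k$ on a stack $S$, and let $p\colon\Proj\Sym\udot Q\to S$ be the projection. Then
$$
p_*\big(\kappa\,\lambda_y(\Omega_p)\big)\ =\ 1-(-y)^k\,\frac{\lambda_{-1}(Q^*)}{\lambda_y(Q^*)}\,.
$$
\end{lem}

\begin{proof}
Write the right hand side as $1-c$, so that $c=\lambda_{-1}(Q)/\lambda_{1/y}(Q)$. The polynomial $\lambda_{yz}(Q)-c\,\lambda_{-z}(Q)$ in $z$ vanishes at $z=-1/y$. So it equals $(1+yz)P(z)$, where $\deg P<k$ and $P(0)=1-c$. Now put $z=L^{-1}$. Then $\lambda_{-z}(Q)=0$ by the Koszul complex, and the Euler sequence gives
$$
\kappa\,\lambda_y(\Omega_p)=\frac{\lambda_y(Q\otimes L^{-1})}{1+yL^{-1}}=P(L^{-1}).
$$
Since $Rp_*L^{-j}=0$ for $0<j<k$, this pushes down to $P(0)$.
\end{proof}

\begin{prop}\label{fourier}
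For every $a\in\cM(\fE)$,
$$
\pib_*\big(\kappa\,\mC(\cF a)\big)\ =\ \lambda_y(E\udot)\otimes0^!\mC(a).
$$
\end{prop}

\begin{proof}
The statement involves only the perfect complex $E\udot$, not its map to $\LL_M$. The spaces $\fE$ and $\Nb$ commute with base change along a projective morphism $B\to M$, and both sides commute with pushforward along it.

Every integral closed substack of $M$ is the image of a projective birational morphism from a smooth $B$ with quasi-projective coarse space: apply Chow's lemma to the coarse space, then resolve. By noetherian induction, $\cM(\fE)$ is spanned by motives pushed forward from such $\fE\times_MB$. Every coherent sheaf on $B$ is a quotient of a vector bundle \cite[Theorem 4.4, Proposition 5.1]{Kr2}. So we may assume that $(E\udot)^\vee=\{E_0\to V\}$ is a complex of vector bundles, with $r=\rk V$.

Now $\Nb$ is closed in $P=\Proj\Sym\udot(V\oplus\O)$, whose projection we also call $\pib$. For $\alpha=[Z']\in\cM(V)$, write $\widehat\alpha=[Z'_0]-[Z'_1]$ as in \eqref{F}, extended by zero from $V^*$ to $P$. By \eqref{VRR} for the $E_0$-torsor $V\to\fE$, it is enough to show that
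\begin{equation}\label{goal}
\pib_*\big(\kappa\,\mC(\widehat\alpha)\big)\ =\ (-y)^r\,\frac{0_V^!\mC(\alpha)}{\lambda_y(V^*)}\qquad\text{for all }\alpha\in\cM(V).
\end{equation}

Suppose first that $\alpha$ is a motive $\gamma$ over the zero section. Then $0_V^!\mC(\alpha)=\lambda_{-1}(V^*)\mC(\gamma)$. Also $\widehat\alpha$ is the pullback of $\gamma$ to $P$ minus its pullback to $\Proj\Sym\udot V$. So \eqref{goal} follows from \eqref{VRR} and Lemma \ref{proj}, applied to $Q=V\oplus\O$ and $Q=V$.

It remains to treat motives $\alpha$ over $V\setminus0$. Let $\rho\colon\overline V\to M$ be the bundle of lines in $V\oplus\O$, with universal quotient bundle $Q$ of rank $r$. The incidence correspondence is
$$
\overline V\stackrel p\longleftarrow\Proj\Sym\udot Q\stackrel{p'}\To P,
$$
and $p'$ preserves $L$. The section $(0,1)$ of $Q$ is regular and cuts out the zero section of $V\subset\overline V$, on which $Q=V$. So multiplication by $\lambda_{-1}(Q^*)$ is $0_{V*}0_V^!$. For $\beta\in\cM(\overline V)$, \eqref{VRR} and Lemma \ref{proj} therefore give
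\begin{equation}\label{radon}
\pib_*\big(\kappa\,\mC(p'_!\,p^*\beta)\big)\ =\ \mC(\rho_!\beta)-(-y)^r\,\frac{0_V^!\mC(\beta)}{\lambda_y(V^*)}\,.
\end{equation}
Let $j_c\colon V\setminus0\to\overline V$ send $v$ to the line through $(v,-c)$, and take $\beta=j_{0!}\alpha-j_{1!}\alpha$. The fibre of $p$ over $j_c(v)$ is the closure of $\{\langle v,e\rangle=c\}\subset V^*$. Its part at infinity is independent of $c$, so $p'_!\,p^*\beta=\widehat\alpha$. Clearly $\rho_!\beta=0$. Finally $j_0$ lands at infinity, so $\beta$ restricts to $-\alpha$ on the copy of $V$ embedded by $v\mapsto(v,-1)$. Thus \eqref{radon} becomes \eqref{goal}.
\end{proof}

Take $a=\Psi$. Then $\cF a=\phi_N$, and $0^!\mC(a)=\O_M^{\vir}$ by Proposition \ref{special}. This proves Theorem \ref{main}(a).

\subsection*{The contribution from infinity}
The divisor $\PP(N)\subset\Nb$ is cut out by a section of $L$, so $i_*i^!=1-L^{-1}$. Therefore \eqref{diff} follows from (a), (b) and the identity
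\begin{equation}\label{kappa}
\kappa\ =\ 1+y\,\frac{1-L^{-1}}{1+yL^{-1}}\,.
\end{equation}
If $M$ is a local complete intersection and $E\udot=\LL_M$, then $\PP(N)$ lies over the singular locus, and \eqref{diff} localises the Hirzebruch-Milnor class there.

\begin{cor}\label{slice}
Let $M$ be a proper scheme such that $\Ob$ is globally generated. For general $\ell\in H^0(\Ob)$, the class $\lambda_y(E\udot)\otimes\O_M^{\vir}$ is the motivic Chern class of
$$
[M]-q\,\pi_!\big(\phi_N|_{\{\ell=1\}}\big).
$$
\end{cor}

\begin{proof}
The sections $H^0(\Ob)\oplus\C$ generate $L$, and a general member of this linear system meets $N$ in $\{\ell=1\}$. Write $\phi_N$ as a $\Z[q^{-1}]$-linear combination of smooth varieties projective over $\Nb$. By Bertini's theorem the general member pulls back to a smooth divisor on each. Their conormal sequences give
$$
\mC\big(\phi_N|_{\{\ell=1\}}\big)=\frac{1-L^{-1}}{1+yL^{-1}}\,\mC(\phi_N).
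$$
Now use (a), (b) and \eqref{kappa}.
\end{proof}

\begin{eg}
Let $M=\{x^n=0\}\subset\C$ with $n\ge2$, so that $\widetilde s=ex^n$. At $(x,e)=(0,1)$ the nearby cycle is $n$ points, and $\phi_N=q^{-1}(1-n)$. Corollary \ref{slice} gives $\chi_y^{\vir}(M)=1-(1-n)=n$.

If $M$ is a nodal cubic, then $\{\ell=1\}$ is one point over the node. There $\psi_{\widetilde s}=1-q$ and $\phi_N=1$. Since $\chi_y(M)=-y$, we get $\chi_y^{\vir}(M)=0$, the genus of a smooth cubic.
\end{eg}

\begin{eg}
The discrepancy can be invisible to Euler characteristics. Take $M=\PP^1$ with obstruction bundle $\O(2)$. All five numbers of \cite{JT} equal 2, but $\chi_y^{\vir}(M)=2$ while $\chi_y(M)=1-y$.
\end{eg}

\begin{cor}
Let $\kappa'\in\Q(y)[\![1-L^{-1}]\!]$ have constant term $1$. Then $\chi\big(\Nb,\kappa'\mC(\phi_N)\big)$ is a deformation invariant of projective schemes with perfect obstruction theory if and only if $\kappa'=\kappa$.
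\end{cor}

\begin{proof}
For $\kappa$ the number is $\chi_y^{\vir}(M)$ by (a), so it is deformation invariant. Otherwise $\kappa'-\kappa$ has a leading term $c(1-L^{-1})^r$ with $c\ne0$ and $r\ge1$. Let $M$ be a point with obstruction space $\C^r$. This deforms to the empty scheme, so $\kappa$ gives 0. But $\Nb=\PP^r$ and $\phi_N=q^{-r}[\C^r]$, so $\mC(\phi_N)$ has rank $(-y)^{-r}(1+y)^r$. Hence $\kappa'$ gives $c(-y)^{-r}(1+y)^r\ne0$.
\end{proof}

\begin{rmk}
For projective $M$ one passes to $y=-1$ using the normalised Hirzebruch transformation of \cite{BSY}, which specialises there to $c^{\mathrm{SM}}$. It replaces $L$ by $e^{(1+y)c_1(L)}$, so $\kappa$ tends to $c(L)^{-1}$. This is the factor that appears in \cite[Proposition 5.2]{Al2}.
\end{rmk}

\section{The cosection localised cycle}\label{cosec}

The proof of $(3)=(4)$ in \cite{JT} applies Kashiwara's index theorem in a smooth ambient space. We use instead MacPherson's graph construction \cite{Mac}, carrying the vector field along. This needs no ambient space and takes place in the Chow group.

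For a projective morphism $f\colon X\to N$, let $f_*1_X$ be the function $p\mapsto e(f^{-1}(p))$.

\begin{lem}\label{graph}
Let $X$ be smooth, with a $\C^*$-action generated by the vector field $v_X$. If $f\colon X\to N$ is projective and equivariant, then
$$
\ind(f_*1_X)=f_*\big(e(T_X,v_X)\cap[X]\big)\ \in\ A_0(M).
$$
\end{lem}

\begin{proof}
Take $X$ connected of dimension $n$, and let $\mathrm{Gr}\to X$ be the Grassmannian of rank $n$ locally free quotients of $\Omega_X\oplus f^*\Omega_N$. The surjections
$$
(\mu,df)\colon\Omega_X\oplus f^*\Omega_N\To\Omega_X,\qquad\mu\in\C^*,
$$
embed $X\times\C^*$ in $\mathrm{Gr}\times\C$. Let $W$ be its closure, with universal quotient $Q$, and let $\sum k_j[W_j]$ be the cycle of its fibre over $\mu=0$. The image $Z_j\subset N$ of $W_j$ is $\C^*$-invariant. Let $\widetilde W_j$ be the proper transform of $W_j$ over the Nash blow up $\widetilde Z_j$.

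In proving the naturality of his classes, MacPherson \cite{Mac} shows the following.
\begin{enumerate}
\item[(i)] On $\widetilde W_j$ the composition $\Omega_X\oplus f^*\Omega_N\to f^*\Omega_N\to\widetilde T^*_{Z_j}$ factors through $Q$. Thus $\widetilde T_{Z_j}$ is a subbundle of $Q^*$.
\item[(ii)] If $c_{\mathrm{top}}(Q^*/\widetilde T_{Z_j})\cap[\widetilde W_j]$ pushes forward to $p_j[\widetilde Z_j]$, then $f_*1_X=\sum k_jp_j\Eu_{Z_j}$.
\end{enumerate}
He embeds the target in a smooth variety and uses its cotangent bundle in place of $\Omega_N$. This embeds $\mathrm{Gr}$ in a larger Grassmannian without changing $W$ or $Q$. Both statements are \'etale local on $N$, so they hold in our setting.

The map $(\mu v_X,v)\colon\Omega_X\oplus f^*\Omega_N\to\O_W$ factors through $Q$ where $\mu\ne0$, and so on all of $W$. It defines a section $w$ of $Q^*$ which vanishes only over $M$. At $\mu=1$ this is $v_X$. On $\widetilde W_j$ it is the section $\widetilde v$ of the subbundle $\widetilde T_{Z_j}$, so there
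$$
e(Q^*,w)=e(\widetilde T_{Z_j},\widetilde v)\,c_{\mathrm{top}}(Q^*/\widetilde T_{Z_j}).
$$
Push $e(Q^*,w)\cap[W]$ forward to $A_1(M\times\C)$. Its Gysin restrictions to $\mu=1$ and $\mu=0$ agree. The first is $f_*(e(T_X,v_X)\cap[X])$. The second is $\sum k_jp_j\ind(\Eu_{Z_j})$, which is $\ind(f_*1_X)$ by (ii).
\end{proof}

\begin{prop}\label{index}
Every $\C^*$-invariant constructible function $\alpha$ on $N$ satisfies
$$
\ind(\alpha)=c_0^{\mathrm{SM}}\big(\alpha|_M\big).
$$
\end{prop}

\begin{proof}
By equivariant resolution and induction on the support, we may assume that $\alpha=f_*1_X$ as in Lemma \ref{graph}. The zero locus of $v_X$ is the smooth fixed locus $F\subset X$, and the derivative of $v_X$ is invertible on its normal bundle. So the excess intersection formula gives
$$
e(T_X,v_X)\cap[X]=c_{\mathrm{top}}(T_F)\cap[F].
$$
Applying Lemma \ref{graph} to both $X$ and $F$ shows that $\ind(\alpha)=\ind(f_*1_F)$. A fibre of $f$ over a point of $M$ has the same Euler characteristic as its fixed locus, so $f_*1_F=\alpha|_M$. Now use \eqref{csm}.
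\end{proof}

Jiang and Thomas prove that $\chi^N|_M\equiv(-1)^{\vd}$ \cite[Section 5]{JT}, following a suggestion of Maulik. This is a computation in a chart, so it holds for all $M$. Together with \eqref{KL} and Proposition \ref{index} it gives
$$
[N]^{\vir}_{\mathrm{loc}}\ =\ c_0^{\mathrm{SM}}\big(\chi^N|_M\big)\ =\ (-1)^{\vd}c_0^{\mathrm{SM}}(M).
$$
This is (c), and completes the proof of Theorem \ref{main}.

Finally suppose $M$ is proper. Write $1_M$ as a combination of functions $f_*1_X$ with $X$ smooth and projective over $M$. Lemma \ref{graph} with $v_X=0$ and the Gauss-Bonnet theorem for stacks \cite[Section 1]{Be} show that $c_0^{\mathrm{SM}}(M)$ has degree $e(M)$. So $(4)=(5)$, while $(3)=(5)$ follows by taking Euler characteristics in \eqref{dimred}.

\end{document}
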